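\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\OX}{\mathcal O_X}
\newcommand{\Diff}{\mathcal D}
\newcommand{\PXF}{\mathcal P^1_{X/\mathcal F}(\nabla)}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\symb}{symb}

\title{Splittings of transverse jets as graphs of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fazoli's theorem relating the (flat) meromorphic extensions of a flat partial connection to the (horizontal) splittings of its first transverse jet. The proof covers singular foliations and reflexive sheaves, in the algebraic and analytic categories. It rests on one elementary lemma, which exhibits a splitting as the graph of a connection.
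\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partial connections and their extensions}

Throughout, $X$ is a smooth connected complex variety, algebraic or analytic, and $\F$ is a \emph{foliation} on $X$. Thus we are given a coherent subsheaf $T_\F\subset T_X$, closed under the Lie bracket, with $T_X/T_\F$ torsion-free. The rank of this quotient is the \emph{codimension} of $\F$. We fix a reflexive coherent sheaf $\E$ and write $\Omega^1_X(\E)=\Omega^1_X\otimes\E=\sHom(T_X,\E)$. The notation $s\in\E$ means that $s$ is a local section.

A \emph{partial connection} $\nabla$ on $\E$ assigns to each $v\in T_\F$, in an $\OX$-linear way, a $\C$-linear endomorphism $\nabla_v$ of $\E$ with $\nabla_v(fs)=v(f)s+f\nabla_vs$. It is \emph{flat} if $[\nabla_u,\nabla_v]=\nabla_{[u,v]}$ for all $u,v\in T_\F$.

Given a divisor $D\ge0$, a \emph{meromorphic connection with poles on $D$} is a $\C$-linear morphism $\hn:\E\to\Omega^1_X(\E(D))$ satisfying the Leibniz rule
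\[
\hn(fs)=df\otimes s+f\hn s .
\]
It \emph{extends} $\nabla$ if $\hn_v=\nabla_v$ for all $v\in T_\F$. By the quotient rule, $\hn$ acts on the torsion-free sheaf $\E(*D)=\bigcup_k\E(kD)$. Its \emph{curvature}
\[
R(v,w)s=\hn_v\hn_ws-\hn_w\hn_vs-\hn_{[v,w]}s,\qquad v,w\in T_X,\ s\in\E(*D),
\]
is $\OX$-linear in all three arguments and alternating in $v,w$. We call $\hn$ \emph{flat} if $R=0$.

\subsection{Splittings of the first transverse jet}

To a flat partial connection $(\E,\nabla)$, G.~Fazoli \cite{Faz2} attaches another one, the \emph{first transverse jet} $(\PXF,\nabla^1)$, together with an exact sequence
\begin{equation}\label{Eq: sequence}
0\longrightarrow \sHom(T_X/T_\F,\E)\xrightarrow{\ \iota\ }\PXF\xrightarrow{\ \pi\ }\E .
\end{equation}
The construction is given in full in Sections \ref{S: operators} and \ref{S: jets}, where we also define the first jet $d^1s$ of a section $s$.

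A \emph{meromorphic splitting with poles on $D$} of (\ref{Eq: sequence}) is an $\OX$-linear morphism $\sigma:\E(-D)\to\PXF$ such that $\pi\circ\sigma$ is the inclusion $\E(-D)\subset\E$. The divisor $D$ is \emph{$\F$-invariant} if $T_\F$ preserves the ideal $\OX(-D)$. In that case each $\nabla_v$ preserves $\E(-D)$ by the Leibniz rule, and $\sigma$ is called \emph{horizontal} if $\nabla^1_v\circ\sigma=\sigma\circ\nabla_v$ for all $v\in T_\F$.

Our purpose is to give a direct proof of the following result.

\begin{THM}\label{THM: main}
Let $\F$ be a foliation on $X$, let $\nabla$ be a flat partial connection on a reflexive sheaf $\E$, and let $D\ge0$ be a divisor.
\begin{enumerate}[label=(\alph*)]
\item\label{I: bijection} The rule $\hn\mapsto\sigma=(d^1-\iota\circ\hn)|_{\E(-D)}$ is a bijection from the meromorphic connections with poles on $D$ that extend $\nabla$ onto the meromorphic splittings of (\ref{Eq: sequence}) with poles on $D$.
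\item\label{I: horizontal} If $D$ is $\F$-invariant, then $\sigma$ is horizontal if and only if $R(v,w)=0$ for all $v\in T_\F$ and $w\in T_X$.
\item\label{I: flat} If $D$ is $\F$-invariant and $\F$ has codimension one, then $\sigma$ is horizontal if and only if $\hn$ is flat.
\end{enumerate}
\end{THM}

Items \ref{I: bijection} and \ref{I: flat} form the main theorem of \cite{Faz2}, with the same correspondence (see Remark \ref{R: same}). Item \ref{I: horizontal} is the intermediate step, and it holds in every codimension.

\subsection{Earlier work and the present proof}

For a vector bundle, with $T_\F=0$ and $D=0$, Item \ref{I: bijection} is due to M.~Atiyah \cite{Ati}. For smooth foliations, transverse jets were studied in \cite{Bis,Faz1}. The curvature condition in Item \ref{I: horizontal} goes back to P.~Molino \cite{Mol}. Z.~Chen, M.~Sti\'enon and P.~Xu \cite{CSX} showed, for vector bundles over a pair of Lie algebroids, that a connection satisfying it exists exactly when a jet sequence splits equivariantly. D.~Calaque \cite[Sections 3.2 and 3.3]{Cal} gave a short algebraic proof of this for modules, by way of the enveloping algebra and the induced module. His argument is the closest to ours in spirit, as it also treats jets as functionals on operators. The statements in \cite{CSX,Cal} allow no poles, and their jets are defined differently from $\PXF$.

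The proof in \cite{Faz2} is, to our knowledge, the only previous one of the full statement. It draws on a theory of jets of every order. The sheaves of principal parts of $\E$ are shown to be reflexive, and the transverse jets are embedded in them as kernels of prolongations of $\nabla$. The connection is then transported along this embedding and specialized to order one, and the curvature is computed on sums of tensors.

We need neither principal parts nor prolongations, and no enveloping algebra. The symbol of a first-order operator lets us write a functional on such operators as a pair $(s,\alpha)$, with $s\in\E$ and $\alpha\in\Omega^1_X(\E)$. A splitting is then a graph $s\mapsto(s,\hn s)$, and the three formulas of Lemma \ref{L: pairs} give, in turn, the Leibniz rule, the extension property and the curvature. The description of first jets by pairs is Atiyah's \cite[Section 4]{Ati}, and the last two formulas appear in tensor notation in \cite[Section 4.1]{Faz2}. Our contribution is to obtain them in a few lines from the definition of $\PXF$.

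\subsection{Structure of the paper}

Section \ref{S: operators} sets up the operators of order one. Section \ref{S: jets} defines the first transverse jet and proves the lemma, and Section \ref{S: extensions} deduces Theorem \ref{THM: main}. The proofs use no result from the works cited above.

\section{Differential operators of order one}\label{S: operators}

\subsection{The symbol}

Let $\Diff$ be the sheaf of $\C$-linear morphisms $A:\E\to\OX$ such that $[A,f]:s\mapsto A(fs)-fA(s)$ is $\OX$-linear for every $f\in\OX$. It is an $\OX$-module under $(fA)(s)=fA(s)$.

For $A\in\Diff$, the map $f\mapsto[A,f]$ is a derivation $\OX\to\E^*$, that is, a section $\symb A$ of $T_X\otimes\E^*$.\footnote{This is also valid in the analytic category. A derivation that kills local coordinates at $x$ kills polynomials in them. It therefore sends $\mathcal O_{X,x}$ into $\bigcap_k\mathfrak m_x^k\E^*_x$, which is zero by Krull's intersection theorem.} For $w\in T_X$ and $\varphi\in\E^*$ we have $[w\circ\varphi,f]=w(f)\varphi$, so $\symb(w\circ\varphi)=w\otimes\varphi$. Hence
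\begin{equation}\label{Eq: symbol}
0\longrightarrow\E^*\longrightarrow\Diff\xrightarrow{\ \symb\ }T_X\otimes\E^*\longrightarrow0
\end{equation}
is exact, and every operator is locally a sum of operators of the forms $\varphi$ and $w\circ\varphi$.

\subsection{Transverse operators}

Let $\nabla$ be a flat partial connection on $\E$. For $v\in T_\F$ and $A\in\Diff$, put
\[
\delta_vA=v\circ A-A\circ\nabla_v .
\]
By the Leibniz rule, $\varphi\circ\nabla_v$ has symbol $v\otimes\varphi$, as does $v\circ\varphi$. This gives the first of the two relations below, and the second is seen by expanding:
\begin{equation}\label{Eq: delta}
\delta_v\varphi\in\E^*,\qquad \delta_v(w\circ\varphi)=[v,w]\circ\varphi+w\circ\delta_v\varphi .
\end{equation}
In particular, $\delta_v$ maps $\Diff$ to itself.

Let $S\subset\Diff$ be the submodule generated by the operators $\varphi\circ\nabla_u$, with $\varphi\in\E^*$ and $u\in T_\F$. The quotient $\Diff/S$ is the sheaf of \emph{transverse differential operators} of order $\le1$ of \cite[Section 2.4]{Faz2}. Expanding as in \cite[Section 2.6]{Faz2}, and using the flatness of $\nabla$ in the first row, we find
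\begin{align*}
\delta_v(\varphi\circ\nabla_u)&=(\delta_v\varphi)\circ\nabla_u+\varphi\circ\nabla_{[v,u]},
& [\delta_u,\delta_v]&=\delta_{[u,v]},\\
\delta_{fv}A&=f\delta_vA-[A,f]\circ\nabla_v,
& \delta_v(fA)&=v(f)A+f\delta_vA .
\end{align*}
By the left column, $\delta_v$ preserves $S$ and is $\OX$-linear in $v$ modulo $S$. By the right column, it defines a flat partial connection on $\Diff/S$.

\section{The first transverse jet}\label{S: jets}

\subsection{Definition}

As in \cite[Section 3.8]{Faz2}, the first transverse jet is the dual of this flat partial connection:
\begin{equation}\label{Eq: definition}
\PXF=(\Diff/S)^*\subset\Diff^*,\qquad(\nabla^1_v\xi)(A)=v(\xi(A))-\xi(\delta_vA).
\end{equation}
Since $\E^{**}=\E$, the dual of (\ref{Eq: symbol}) is an exact sequence
\begin{equation}\label{Eq: dual symbol}
0\longrightarrow\Omega^1_X(\E)\xrightarrow{\ \iota\ }\Diff^*\xrightarrow{\ \pi\ }\E .
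\end{equation}
Here $\pi$ is restriction to $\E^*$, and $\iota(\alpha)(A)=\langle\symb A,\alpha\rangle$ for the pairing $\langle w\otimes\varphi,\alpha\rangle=\varphi(\alpha(w))$. The maps in (\ref{Eq: sequence}) are the restrictions of these two maps.

\subsection{Jets as pairs}

The \emph{first jet} of $s\in\E$ is the functional $d^1s:A\mapsto A(s)$. It satisfies $\pi(d^1s)=s$. By (\ref{Eq: dual symbol}), every section of $\Diff^*$ is therefore equal to $d^1s-\iota(\alpha)$ for unique $s\in\E$ and $\alpha\in\Omega^1_X(\E)$. We denote this section by $(s,\alpha)$, so that
\begin{equation}\label{Eq: pair}
(s,\alpha)(A)=A(s)-\langle\symb A,\alpha\rangle,\qquad\pi(s,\alpha)=s .
\end{equation}
For $v\in T_\F$, define $L_v\alpha\in\Omega^1_X(\E)$ by
\[
(L_v\alpha)(w)=\nabla_v(\alpha(w))-\alpha([v,w]).
\]
This is $\OX$-linear in $w$, because replacing $w$ by $fw$ produces two terms $v(f)\alpha(w)$ of opposite signs.

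\begin{lemma}\label{L: pairs}
Let $s\in\E$ and $\alpha\in\Omega^1_X(\E)$.
\begin{enumerate}[label=(\roman*)]
\item\label{I: module} For $f\in\OX$, we have $f\cdot(s,\alpha)=(fs,\,df\otimes s+f\alpha)$.
\item\label{I: member} The pair $(s,\alpha)$ lies in $\PXF$ if and only if $\alpha(v)=\nabla_vs$ for all $v\in T_\F$.
\item\label{I: action} If $(s,\alpha)\in\PXF$ and $v\in T_\F$, then $\nabla^1_v(s,\alpha)=(\nabla_vs,\,L_v\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{I: module} follows from (\ref{Eq: pair}), because $A(fs)-fA(s)=\langle\symb A,df\otimes s\rangle$ by the definition of the symbol.

Since $\varphi\circ\nabla_v$ has symbol $v\otimes\varphi$, we have
\[
(s,\alpha)(\varphi\circ\nabla_v)=\varphi\big(\nabla_vs-\alpha(v)\big).
\]
A section of $\E=\E^{**}$ killed by every $\varphi\in\E^*$ is zero, so Item \ref{I: member} follows.

For Item \ref{I: action}, note that $v(A(s))-(\delta_vA)(s)=A(\nabla_vs)$. Hence (\ref{Eq: definition}) and (\ref{Eq: pair}) give
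\[
\big(\nabla^1_v(s,\alpha)\big)(A)=A(\nabla_vs)-\Big(v\langle\symb A,\alpha\rangle-\langle\symb\delta_vA,\alpha\rangle\Big).
\]
We must show that the expression in large parentheses equals $\langle\symb A,L_v\alpha\rangle$. It suffices to do so for $A=\varphi$ and $A=w\circ\varphi$, where (\ref{Eq: delta}) applies. For $A=\varphi$, both are zero. For $A=w\circ\varphi$, the expression is
\[
v\big(\varphi(\alpha(w))\big)-(\delta_v\varphi)(\alpha(w))-\varphi\big(\alpha([v,w])\big)
=\varphi\big(\nabla_v(\alpha(w))-\alpha([v,w])\big),
\]
which is $\langle w\otimes\varphi,L_v\alpha\rangle$.
\end{proof}

Taking $s=0$ in Item \ref{I: member} shows that (\ref{Eq: sequence}) is exact.

\begin{rmk}\label{R: same}
In \cite[Sections 3.2--3.4]{Faz2}, the usual sheaf of first jets of $\E$ is identified with $\Diff^*$ by sending the jet of $s$ to evaluation at $s$, and $df\otimes s$ is regarded as the jet $d^1(fs)-f\,d^1s$. By Item \ref{I: module}, the latter is $\iota(df\otimes s)$. Thus our $d^1$ and $\iota$ are those of \cite{Faz2}, and $d^1-\iota\circ\hn$ is the splitting attached to $\hn$ in \cite[Sections 3.5 and 4.3]{Faz2}.
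\end{rmk}

\section{Meromorphic extensions}\label{S: extensions}

\subsection{Splittings are graphs}

\begin{proof}[Proof of Theorem \ref{THM: main}, Item \ref{I: bijection}]
By (\ref{Eq: pair}), the $\C$-linear morphisms $\sigma:\E(-D)\to\Diff^*$ for which $\pi\circ\sigma$ is the inclusion are exactly the graphs
\[
\sigma(s)=(s,\hn s)=d^1s-\iota(\hn s)
\]
of $\C$-linear morphisms $\hn:\E(-D)\to\Omega^1_X(\E)$. By Lemma \ref{L: pairs}\,\ref{I: module}, $\sigma$ is $\OX$-linear if and only if $\hn$ satisfies the Leibniz rule. By Lemma \ref{L: pairs}\,\ref{I: member}, $\sigma$ takes values in $\PXF$ if and only if $\hn_v=\nabla_v$ on $\E(-D)$ for all $v\in T_\F$.

It remains to pass from $\E(-D)$ to $\E$. A morphism satisfying the Leibniz rule on either sheaf extends uniquely to $\E(*D)$ by the quotient rule. If $h$ is a local equation of $D$, the identity $\hn(hs)=dh\otimes s+h\hn s$ for $s\in\E$ shows that
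\[
\hn\big(\E(-D)\big)\subset\Omega^1_X(\E)\iff\hn(\E)\subset\Omega^1_X(\E(D)).
\]
Finally, $\hn_v-\nabla_v:\E\to\E(*D)$ is $\OX$-linear and $h$ is invertible on $\E(*D)$. So this difference vanishes on $\E(-D)$ if and only if it vanishes on $\E$.
\end{proof}

\subsection{Horizontal splittings and curvature}

\begin{proof}[Proof of Theorem \ref{THM: main}, Items \ref{I: horizontal} and \ref{I: flat}]
Let $v\in T_\F$ and $s\in\E(-D)$. By Lemma \ref{L: pairs}\,\ref{I: action},
\[
\nabla^1_v\sigma(s)-\sigma(\nabla_vs)=\big(0,\;L_v(\hn s)-\hn(\nabla_vs)\big).
\]
Since $\nabla_v=\hn_v$, the value of the second entry at $w\in T_X$ is
\[
\hn_v\hn_ws-\hn_{[v,w]}s-\hn_w\hn_vs=R(v,w)s .
\]
The operator $R(v,w)$ is $\OX$-linear, so it vanishes as soon as it vanishes on $\E(-D)$. This proves Item \ref{I: horizontal}, and shows that $\sigma$ is horizontal whenever $\hn$ is flat.

Now suppose that $\F$ has codimension one and that $\sigma$ is horizontal. Let $w_1,w_2$ be germs of vector fields at a point. Since $T_X/T_\F$ has rank one, there are germs of functions $a,b$, not both zero, with $aw_1+bw_2\in T_\F$. Exchanging $w_1$ and $w_2$ if necessary, we may assume that $a\neq0$. Item \ref{I: horizontal} gives
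\[
0=R(aw_1+bw_2,w_2)=a\,R(w_1,w_2).
\]
As $\E(*D)$ is torsion-free, $R(w_1,w_2)=0$. Therefore $\hn$ is flat.
\end{proof}

\begin{ex}
Let $\F$ have codimension one, and let $D$ be $\F$-invariant. The conormal sheaf $N^*_\F=(T_X/T_\F)^*$ is reflexive, and the Lie derivative defines on it the flat partial connection of Bott. A flat meromorphic extension of this connection is a singular transversely affine structure in the sense of \cite{CP}, up to duality. Theorem \ref{THM: main} thus recovers the description in \cite[Section 1.3]{Faz2} of such structures with poles on $D$ as horizontal splittings.
\end{ex}

\begin{ex}
Item \ref{I: flat} fails in codimension two. On $\C^3$, take $T_\F=\OX\,\partial_z$, $\E=\OX$, $\nabla_v=v$ and $D=0$. The extension $\hn=d+x\,dy$ has curvature $dx\wedge dy\neq0$. This form is killed by contraction with $\partial_z$, so the corresponding splitting is horizontal by Item \ref{I: horizontal}.
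\end{ex}

\end{document}
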